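\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Lt}{\mathbb L}
\newcommand{\Hs}{\mathbb H}
\newcommand{\Vh}{\mathbb V_h}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mo}[1]{\big[\!\big[\,#1\,\big]\!\big]}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sharp pathwise rates for the stochastic Allen--Cahn equation]{Sharp Pathwise Rates of Convergence for a Space-Time Discretization of the Stochastic Allen--Cahn Equation with Lipschitz multiplicative noise}
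\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the structure preserving finite element scheme of Majee and Prohl for the stochastic Allen--Cahn equation with noise $\sigma(X)\,{\rm d}W$ in dimension $d\le3$. For every Lipschitz function $\sigma$, and with no relation between the step size $k$ and the mesh size $h$, we prove that $\max_j\|X_{t_j}-Y^j\|_{\Lt^2}$ is bounded in every $L^p(\Omega)$, $p<\infty$, by
\[
C\sqrt k+Ch^2\Big(1+\int_h^1\omega_\sigma(r)^2\,\frac{{\rm d}r}{r}\Big)^{1/2},
\]
where $\omega_\sigma$ is the modulus of continuity of $\sigma'$. This bound is sharp on each of the classes $\omega_\sigma(r)\lesssim|\log r|^{-\beta}$, $\beta\ge0$. The rate $\sqrt k+h^2$ holds on such a class if and only if $\beta>\frac12$, and it fails for a fixed bounded $C^1$ coefficient with bounded derivative. The worst-case rate for Lipschitz coefficients is exactly $\sqrt k+h^2\sqrt{|\log h|}$.
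\end{abstract}

\maketitle

\section{Introduction}

The strong error of a discretization of a parabolic SPDE
\[
{\rm d}X_t=\mathscr A(X_t)\dd t+\sigma(X_t)\dd W_t,\qquad X_0=x,
\]
can be measured at each time separately, or uniformly along each path. In the second case the maximum over time stands inside the expectation. Estimates of this kind for Lipschitz operators can be found in \cite{GM,NV,KV}. This paper determines how smooth $\sigma$ has to be for the optimal finite element rate to hold uniformly along paths, and what the rate is when $\sigma$ is less smooth.

We consider the stochastic Allen--Cahn equation on a periodic cube in $\R^d$, $d\le3$,
\begin{equation}\label{eq:AC}
{\rm d}X_t=\big(\Delta X_t-(X_t^2-1)X_t\big)\dd t+\sigma(X_t)\dd W_t,\qquad X_0=x,
\end{equation}
with a real Wiener process $W$ and a function $\sigma:\R\to\R$. Majee and Prohl \cite{MP} introduced the structure preserving scheme \eqref{eq:scheme} below. For $x\in\mathbb W^{2,2}_{\rm per}$ and $\sigma\in C_b^2$ with $\sigma(0)=0$, they proved that its solution $\{Y^j\}$ satisfies, for every $\delta>0$,
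\begin{equation}\label{eq:MP}
\max_j\E\big[\|X_{t_j}-Y^j\|_{\Lt^2}^2\big]+k\sum_j\E\big[\|\nabla(X_{t_j}-Y^j)\|_{\Lt^2}^2\big]\le C_\delta\big(k^{1-\delta}+h^2\big).
\end{equation}

Better rates were later found for drift-implicit Euler schemes with Dirichlet boundary conditions. At fixed times, Liu and Qiao \cite{LQ} obtained the root mean square rate $\sqrt k+h^{2-\eps}$ for Lipschitz coefficients, and $\sqrt k+h^2$ for smoother ones. The result closest to ours is due to Li and Zhou \cite{LZ}; see also \cite{ZL}. For Lipschitz coefficients, $x\in\mathbb W^{2,\infty}$ and $k\le h^2$, they proved the pathwise uniform rate $\sqrt k+h^{2-\eps}$. They also remark that $\eps$ can be removed for $C^2$ coefficients and that the condition $k\le h^2$ can be relaxed. Their theorem covers spatial $\Lt^q$-norms and infinite-dimensional noise, which we do not treat. For a linear scheme and for weak rates we refer to \cite{Me} and \cite{BP}.

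These results suggest that
\begin{equation}\label{eq:hope}
\Big(\E\Big[\max_j\|X_{t_j}-Y^j\|_{\Lt^2}^p\Big]\Big)^{1/p}\le C\big(\sqrt k+h^2\big)
\end{equation}
might hold for every Lipschitz $\sigma$. We show that this is false, and we find the estimate which replaces it. The bound \eqref{eq:hope} holds if $\sigma'$ satisfies a square-Dini condition, and hence under the hypotheses of \cite{MP}. If the modulus of continuity of $\sigma'$ is only $\mathcal O(|\log r|^{-\beta})$, then in the worst case $h^2$ is multiplied by exactly
\begin{equation}\label{eq:Lbeta}
\Lambda_\beta(h)=\begin{cases}|\log h|^{\frac12-\beta}&\text{if }0\le\beta<\frac12,\\ (\log|\log h|)^{\frac12}&\text{if }\beta=\frac12,\\ 1&\text{if }\beta>\frac12.\end{cases}
\end{equation}
The loss is not caused by the scheme. It is already present in the distance of $X$ from the finite element space.

The upper bound is proved in two steps, by means of an auxiliary linear problem as in \cite{QW,LQ}. The first step concerns the spatial error of this problem. We show that its conditional variance has no logarithmic loss for any Lipschitz $\sigma$ (Lemma~\ref{lem:comp}); the argument uses the second-difference square function of Marcinkiewicz and Dorronsoro \cite{Do}. We then split $\sigma$ into doubly exponential frequency bands. Each band is handled by a maximal inequality of the type used in \cite{NV,KV,CW}. The contributions of the bands add up in $\ell^2$ on every quasi-uniform mesh (Lemma~\ref{lem:para}); this combines the superapproximation of Nitsche and Schatz \cite{NS} with the paraproduct estimate of Coifman and Meyer \cite{CM}. The second step compares the auxiliary problem with the scheme. It relies on the monotonicity of the drift and on the discrete energy identity of \cite{MP}.

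For the lower bounds we take $\sigma$ small and rapidly oscillating. We then look for times at which $W$ moves unusually fast on many scales at once. The nested interval construction is the one familiar from the fast points of Brownian motion \cite{OT}.

\section{Technical framework and main result}

Let $\mathscr O=(0,R)^d$ with $1\le d\le3$. All functions of the space variable $\xi$ are $R$-periodic. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $\Lt^2$. Let $A=I-\Delta$, and let $\Hs^s$ be the periodic Sobolev space with norm $\|v\|_s=\|A^{s/2}v\|$ and inner product $(\cdot,\cdot)_s$. For a real random variable $\zeta$ we put $\mo{\zeta}_p=(\E|\zeta|^p)^{1/p}$. The Wiener process $W$ is given on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\Pb)$ satisfying the usual conditions. We make one assumption.
\begin{enumerate}
\item[\bf A.1] $x\in\Hs^2$, and $\sigma$ is Lipschitz continuous with $|\sigma|_*:=|\sigma(0)|+\|\sigma'\|_\infty\le L$.
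\end{enumerate}
In particular $\sigma$ may be unbounded. We define
\[
\omega_\sigma(r)=\sup_{|a|\le r}\|\sigma'(\cdot+a)-\sigma'\|_{L^\infty(\R)}\le2L,\qquad
\Lambda_\sigma(h)=\Big(1+\int_h^1\omega_\sigma(r)^2\,\frac{{\rm d}r}r\Big)^{1/2}.
\]
Unless stated otherwise, constants $c,C>0$ depend only on $L$, $\|x\|_2$, $T$, $R$, the order of the moment considered, and the quasi-uniformity of the meshes. We set $F(u)=2u-u^3$, so that the drift in \eqref{eq:AC} is $\mathscr A=-A+F$.

\begin{defi}
A strong variational solution of \eqref{eq:AC} is an adapted process $X$ with paths in $C([0,T];\Hs^1)$ such that almost surely, for all $t\le T$ and $\phi\in\Hs^1$,
\[
(X_t-x,\phi)+\int_0^t(X_s,\phi)_1\dd s=\int_0^t(F(X_s),\phi)\dd s+\int_0^t(\sigma(X_s),\phi)\dd W_s.
\]
\end{defi}

It is standard that there is a unique solution, that it is also a mild solution, and that
\begin{equation}\label{eq:H1}
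\mo{\sup_t\|X_t\|_1}_p\le C\qquad(p<\infty);
\end{equation}
see \cite{LR} and \cite[Sections 2 and 3.1]{LQ}. The bound follows from It\^o's formula for the Fourier--Galerkin approximations, because $(F(u),u)_1\le2\|u\|_1^2$ and $\|\sigma(u)\|_1\le C(1+\|u\|_1)$.

\subsection{Fully discrete scheme}
Let $t_j=jk$ with $k=T/J\le\frac18$. Let $\{\mathscr T_h\}$ be a quasi-uniform family of periodic triangulations with mesh size $h\le\frac12$, and let $\Vh\subset\Hs^1$ be the space of continuous piecewise affine functions. We denote by $P_h$ and $R_h$ the orthogonal projections onto $\Vh$ in $\Lt^2$ and in $\Hs^1$, and by $I_h$ the nodal interpolation. Define $A_h$ on $\Vh$ by $(A_hv,w)=(v,w)_1$, and put $\Delta_h=I-A_h$. We use the following standard facts \cite{BS,DDW,Th}. The projection $P_h$ is stable in $\Lt^4$ and $\Hs^1$, we have $\|w\|_1\le Ch^{-1}\|w\|$ on $\Vh$, and
\[
\|v-R_hv\|\le Ch\|v-R_hv\|_1,\qquad \|v-R_hv\|_1+\|v-P_hv\|_1\le Ch\|v\|_2 .
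\]
Distances $\dist(\cdot,\Vh)$ are taken in $\Lt^2$.

The scheme of \cite{MP} starts from $Y^0=P_hx$ and asks for an adapted $\Vh$-valued process with
\begin{equation}\label{eq:scheme}
(Y^j-Y^{j-1},\phi)+k\big[(\nabla Y^j,\nabla\phi)+(f(Y^j,Y^{j-1}),\phi)\big]=(\sigma(Y^{j-1}),\phi)\,\Delta_jW
\end{equation}
for all $\phi\in\Vh$. Here $f(y,z)=\frac12(y^2-1)(y+z)$ and $\Delta_jW=W_{t_j}-W_{t_{j-1}}$. Each step is the Euler--Lagrange equation of a coercive polynomial on $\Vh$, so an adapted solution exists by measurable selection. We do not need uniqueness: all results hold for every adapted solution.

For $\beta\ge0$ let $\Sigma_\beta$ be the set of all $\sigma\in C^1(\R)$ with
\[
\sigma(0)=0,\qquad|\sigma|\le1,\qquad|\sigma'|\le1,\qquad\omega_\sigma(r)\le\big(\log(e/r)\big)^{-\beta}\quad(0<r\le1).
\]

\begin{maintheorem*}
Let $2\le p<\infty$.
\begin{enumerate}
\item[(i)] Under {\bf A.1},
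\begin{equation}\label{eq:main}
\mo{\max_{0\le j\le J}\|X_{t_j}-Y^j\|}_p\le C\big(\sqrt k+h^2\Lambda_\sigma(h)\big).
\end{equation}
Moreover,
\[
\max_j\mo{\|X_{t_j}-Y^j\|}_p\le C(\sqrt k+h^2),\qquad
\mo{k\sum_{j=1}^J\|X_{t_j}-Y^j\|_1^2}_{p/2}\le C(k+h^2).
\]
\item[(ii)] There is a smooth initial value $x$ with the following property. For each $\beta\ge0$ there are $c_\beta,C_\beta>0$ such that, for all sufficiently small $h$ and $k$,
\[
c_\beta\big(\sqrt k+h^2\Lambda_\beta(h)\big)\le\sup_{\sigma\in\Sigma_\beta}\mo{\max_{0\le j\le J}\|X_{t_j}-Y^j\|}_p\le C_\beta\big(\sqrt k+h^2\Lambda_\beta(h)\big),
\]
where $\Lambda_\beta$ is given by \eqref{eq:Lbeta}.
\item[(iii)] For the same $x$ there is a single $\sigma\in\Sigma_{1/2}$ such that, with probability at least $\frac34$,
\[
\frac{\max_j\dist(X_{t_j},\Vh)}{\sqrt k+h^2}\longrightarrow\infty\qquad\text{as }h\to0,\ k\le h^5 .
\]
\end{enumerate}
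\end{maintheorem*}

If $\sigma''$ is bounded, then so is $\Lambda_\sigma$. Part (i) then improves the first term of \eqref{eq:MP} to $\E[\max_j\|X_{t_j}-Y^j\|^2]\le C(k+h^4)$. For general Lipschitz $\sigma$ we have $\Lambda_\sigma(h)\le C\sqrt{|\log h|}$. The sharpness in (ii) refers to the classes $\Sigma_\beta$; an individual coefficient may do better than \eqref{eq:main}, see Remark~\ref{rem:BV}.

Part (i) is proved in Sections~\ref{sec:cont}--\ref{sec:full}, by combining Theorems~\ref{thm:rho} and \ref{thm:theta}. Parts (ii) and (iii) are proved in Section~\ref{sec:lower}.

\section{Stochastic Allen--Cahn equation: the continuous case}\label{sec:cont}

This section contains regularity estimates for $X$ and a maximal inequality for stochastic convolutions
\[
(\K\diamond g)_t=\int_0^t\K(t-s)g_s\dd W_s .
\]
Here $g$ is predictable, and $\K(r)$, $r>0$, is a $C^1$ family of bounded operators on $\Lt^2$. We always take continuous versions when they exist.

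\begin{lem}\label{lem:holder}
Let $\N$ be a seminorm such that $\|\K(r)v\|+r\|\K'(r)v\|\le r^{-3/8}\N(v)$ for $0<r\le T$. Then, with $q=\max\{p,100\}$,
\[
\mo{\|\K\diamond g\|_{C^{1/9}([0,T];\Lt^2)}}_p\le C\sup_s\mo{\N(g_s)}_q .
\]
\end{lem}

\begin{proof}
For $\delta>0$ we have $\int_0^\delta r^{-3/4}\dd r+\int_0^\infty\big(\int_r^{r+\delta}s^{-11/8}\dd s\big)^2\dd r\le C\delta^{1/4}$. By the Burkholder--Davis--Gundy (BDG) inequality, an increment of $\K\diamond g$ over a time $\delta$ is therefore at most $C\delta^{1/8}\sup_s\mo{\N(g_s)}_q$ in $L^q(\Omega;\Lt^2)$. Now apply Kolmogorov's criterion.
\end{proof}

By the smoothing property of $e^{-tA}$, the first two terms of the mild formula
\begin{equation}\label{eq:mild}
X_t=e^{-tA}x+\int_0^te^{-(t-s)A}F(X_s)\dd s+\big(e^{-\cdot A}\diamond\sigma(X)\big)_t
\end{equation}
are bounded in $C^{1/8}([0,T];\Hs^{7/4})$ by $C(\|x\|_2+\sup_s\|F(X_s)\|)$. To the third term we apply Lemma~\ref{lem:holder} with $\K(r)=A^{7/8}e^{-rA}$ and $\N=C\|\cdot\|_1$. Together with \eqref{eq:H1} this gives
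\begin{equation}\label{eq:Xi}
\Xi:=1+\|X\|_{C^{1/9}([0,T];\Hs^{7/4})},\qquad\mo{\Xi}_p\le C\quad(p<\infty).
\end{equation}
Since $\Hs^{7/4}\hookrightarrow\Lt^\infty\cap\mathbb W^{1,4}$, we have $\|F(X_t)\|_1\le C\Xi^3$.

In the next lemma, the $\Hs^1$-bound for $\tau(X)$ only gives an integrand of size $1/r$. The lemma says that the resulting logarithmic divergence does not occur.

\begin{lem}\label{lem:comp}
Almost surely, for every Lipschitz function $\tau:\R\to\R$ and every $t\le T$,
\[
\int_0^t\big\|\min\{1,rA\}\,\tau(X_{t-r})\big\|^2\,\frac{{\rm d}r}{r^2}\le C\,\Xi^2|\tau|_*^2 .
\]
\end{lem}

\begin{proof}
{\bf 1.} Assume $|\tau|_*\le1$. Only $r\le1$ has to be considered. Write $D_y^2v=v(\cdot+y)-2v+v(\cdot-y)$. By Parseval's identity,
\[
\|\min\{1,rA\}v\|^2\le Cr^2\|v\|^2+C\sum_{i=1}^dr^{-1/2}\int_{\sqrt r}^{2\sqrt r}\|D^2_{ye_i}v\|^2\dd y .
\]
Fix $i$ and a line parallel to $e_i$, viewed as a circle. Let $u$ and $u_r$ be the restrictions of $X_t$ and $X_{t-r}$ to this line, with $u_r=u$ for $r>t$. Put
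\[
m^2=\|u\|_{C^{1,1/4}}^2+\int_0^1\|u_r-u\|_{C^{1,1/4}}^2\,r^{-11/10}\dd r .
\]
In one dimension $\Hs^{7/4}\hookrightarrow C^{1,1/4}$. Since $\frac29>\frac1{10}$, the integral of $m^2$ over all such lines is at most $C\Xi^2$. It therefore suffices to prove, for each line and each $1$-Lipschitz function $\tau$, that
\begin{equation}\label{eq:line}
\int_0^1r^{-5/2}\int_{\sqrt r}^{2\sqrt r}\int\big|D_y^2[\tau\circ u_r](\xi)\big|^2\dd\xi\dd y\dd r\le Cm^2 .
\end{equation}
Replacing $u,u_r,\tau$ by $u/m,u_r/m,\tau(m\,\cdot)/m$, we may assume $m=1$.

{\bf 2.} The integrand of the $r$-integral is at most $C\|u_r'\|_\infty^2/r$. If $\|u_r-u\|_{C^{1,1/4}}>r^{1/20}$, then $\|u_r'\|_\infty\le2r^{-1/20}\|u_r-u\|_{C^{1,1/4}}$. Hence these values of $r$ contribute at most $C$, and from now on we integrate only over the remaining ones. For them $\|u_r\|_{C^{1,1/4}}\le2$, so that
\[
\big|D_y^2[\tau\circ u_r](\xi)-(D^2_{yu_r'(\xi)}\tau)(u_r(\xi))\big|\le4y^{5/4}.
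\]
This error contributes $C\int_0^1r^{-3/4}\dd r$ to \eqref{eq:line}. It remains to integrate
\[
\Phi(r,\xi)=r^{-5/2}\int_{\sqrt r}^{2\sqrt r}\big|(D^2_{yu_r'(\xi)}\tau)(u_r(\xi))\big|^2\dd y\le C|u_r'(\xi)|^2/r .
\]

{\bf 3.} For every interval $I$ we have
\begin{equation}\label{eq:marc}
\int_I\int_0^{|I|}|D_a^2\tau(v)|^2a^{-3}\dd a\dd v\le C|I| .
\end{equation}
Indeed, the left side is unchanged if $\tau'$ is set to zero outside the concentric interval $3I$. By Plancherel's theorem, the integral over all $(v,a)\in\R\times(0,\infty)$ is then a constant multiple of $\int_{3I}|\tau'|^2$.

For $\delta\in\{1,\frac12,\frac14,\dots\}$ put $B_\delta=\{\delta/2<|u'|\le\delta\}$ and $r_\delta=(\delta/8)^{100}$. Divide the circle into at most $C\delta^{-4}$ arcs of length at most $(\delta/8)^4$. Let $Q$ be an arc which meets $B_\delta$, and let $r\le r_\delta$. Then $\|u_r-u\|_{C^1}\le(\delta/8)^5$, and so $\delta/4\le|u_r'|\le2\delta$ on $Q$. Moreover, $u_r(Q)$ lies in an interval $I_Q$ which does not depend on $r$ and satisfies $4\delta\sqrt{r_\delta}\le|I_Q|\le C\delta^5$. We substitute first $a=y|u_r'(\xi)|$ and then $v=u_r(\xi)$ to get
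\[
\int_Q\Phi(r,\xi)\dd\xi\le C\delta^{-2}r^{-5/2}\int_{I_Q}\int_{\delta\sqrt r/4}^{4\delta\sqrt r}|D_a^2\tau(v)|^2\dd a\dd v .
\]
For fixed $a$, the integral of $r^{-5/2}$ over the relevant range of $r$ is at most $C(\delta/a)^3$. By \eqref{eq:marc}, the integral of $\Phi$ over $(0,r_\delta)\times Q$ is at most $C\delta|I_Q|\le C\delta^6$. The sum over $Q$ and $\delta$ is at most $C\sum_\delta\delta^2\le C$.

All pairs $(r,\xi)$ not yet covered satisfy $|u'(\xi)|\le8r^{1/100}$, and hence $|u_r'(\xi)|\le9r^{1/100}$. They contribute at most $C\int_0^1r^{1/50-1}\dd r$. This proves \eqref{eq:line}.
\end{proof}

We call a kernel $\K$ \emph{admissible} if
\[
\|\K(r)v\|+r\|\K'(r)v\|\le Cr^{b/2-1}\|v\|_b\qquad(0\le b\le2,\ r>0).
\]
An example is $Ae^{-rA}$. Admissibility is preserved under composition with a bounded Fourier multiplier.

We also need the following inequality for a continuous $\Lt^2$-valued martingale $M$ with $M_0=0$ and scalar quadratic variation $\langle M\rangle$:
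\begin{equation}\label{eq:exp}
\Pb\Big[\sup_t\|M_t\|\ge a,\ \langle M\rangle_T\le b^2\Big]\le2e^{-a^2/(2b^2)} .
\end{equation}
It holds because $\cosh(\lambda\|M_t\|)e^{-\lambda^2\langle M\rangle_t/2}$ is a supermartingale by It\^o's formula; cf.\ \cite{Pi}.

\begin{lem}\label{lem:max}
Let $\K$ be admissible, and let $\tau$ be Lipschitz continuous. Then:
\begin{enumerate}
\item[(i)] $\sup_t\mo{\|(\K\diamond\tau(X))_t\|}_p\le C|\tau|_*$.
\item[(ii)] $\mo{\|X_t\|_2}_p\le C$ and $\mo{\|X_t-X_s\|_1}_p\le C|t-s|^{1/2}$ for all $s,t\le T$.
\item[(iii)] If $\tau\in C^2$, $|\tau|_*\le b$ and $\|\tau''\|_\infty\le b/\eps$ with $\eps\le\frac12$, then
\[
\sup_t\mo{\|\tau(X_t)\|_2}_p\le Cb/\eps,\qquad\mo{\sup_t\|(\K\diamond\tau(X))_t\|}_p\le Cb\sqrt{|\log\eps|}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Split $v$ according to the spectral ranges $A\le1/r$ and $A>1/r$, and use admissibility with the exponents $2$ and $0$. This gives $\|\K(r)v\|\le Cr^{-1}\|\min\{1,rA\}v\|$. By Lemma~\ref{lem:comp},
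\begin{equation}\label{eq:var}
\sup_t\int_0^t\|\K(t-s)\tau(X_s)\|^2\dd s\le C_0^2\,\Xi^2|\tau|_*^2 .
\end{equation}
The BDG inequality yields (i).

(ii) Apply $A$ to \eqref{eq:mild}, and use (i) together with $\|Ae^{-rA}F(X_s)\|\le Cr^{-1/2}\Xi^3$. For the increments, restart \eqref{eq:mild} at time $s$. Then use $\|(e^{-rA}-I)v\|_1\le\sqrt r\|v\|_2$ and the $\Hs^1$-bounds for $F(X)$ and $\sigma(X)$.

(iii) The first bound follows from (ii) and $\Delta\tau(X)=\tau'(X)\Delta X+\tau''(X)|\nabla X|^2$. By Lemma~\ref{lem:holder} with $\N=C\|\cdot\|_{5/4}$, the $C^{1/9}$-norm of $\K\diamond\tau(X)$ is at most $Cb/\eps$ in $L^p(\Omega)$. Hence, up to an error $Cb$, the supremum may be restricted to the $n=\lceil\eps^{-9}\rceil$ points $s_i=iT/n$. For each $i$ we apply \eqref{eq:exp} to the martingale $\int_0^{t\wedge s_i}\K(s_i-s)\tau(X_s)\dd W_s$. In view of \eqref{eq:var}, for $\lambda\ge4$,
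\[
\Pb\Big[\max_i\|(\K\diamond\tau(X))_{s_i}\|>\lambda C_0b\sqrt{\log n}\Big]\le\Pb[\Xi^2>\lambda]+2n^{1-\lambda/2}\le\Pb[\Xi^2>\lambda]+2^{1-\lambda/4}.
\]
Integration in $\lambda$ and \eqref{eq:Xi} complete the proof.
\end{proof}

\section{Semi-discrete scheme (in space) and its bound}\label{sec:semi}

Let $U$ be the $\Vh$-valued solution of the linear problem
\begin{equation}\label{eq:U}
{\rm d}U_t+A_hU_t\dd t=P_hF(X_t)\dd t+P_h\sigma(X_t)\dd W_t,\qquad U_0=P_hx .
\end{equation}
With $E_h(r)=e^{-rA}-e^{-rA_h}P_h$, the error $\rho=X-U$ is
\begin{equation}\label{eq:rho}
\rho_t=E_h(t)x+\int_0^tE_h(t-s)F(X_s)\dd s+(E_h\diamond\sigma(X))_t .
\end{equation}

We use the classical resolvent representation of $E_h$; cf.\ \cite{Th}. Put $G=A^{-1}$ and $G_h=A_h^{-1}P_h=R_hG$, so that $G-G_h$ has norm at most $Ch^2$ on $\Lt^2$. The Laplace transform of $E_h$ is
\begin{equation}\label{eq:Ehat}
\widehat E_h(z)=(z+A)^{-1}-(z+A_h)^{-1}P_h=(I+zG_h)^{-1}(G-G_h)(I+zG)^{-1}.
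\end{equation}
In the sector $|\arg z|\le3\pi/4$ the first factor is uniformly bounded, and
\begin{equation}\label{eq:res}
\|(G-G_h)(I+zG)^{-1}v\|\le Ch^2|z|^{-b/2}\|v\|_b\qquad(0\le b\le2).
\end{equation}
The kernels in this section are recovered from their transforms by integration along the boundary of $\{|z|\ge1/r,\ |\arg z|\le3\pi/4\}$. This gives the implication
\begin{equation}\label{eq:inv}
\|\widehat\K(z)v\|\le|z|^{-b/2}\N(v)\quad\Longrightarrow\quad\|\K(r)v\|+r\|\K'(r)v\|\le Cr^{b/2-1}\N(v).
\end{equation}
In particular, $h^{-2}E_h$ is admissible.

Fix a smooth nonincreasing function $\varphi$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put
\[
S_l=\varphi\big(2^{-l}\sqrt{-\Delta}\big),\qquad r_n=2^{-2^n},\qquad\Pi_n=S_{2^n},\qquad\mathcal I=\{n\ge5:\ r_{n+1}\ge h^{1/40}\}.
\]
Thus $\Pi_n$ cuts off at frequency $1/r_n$, and $r_{n+1}=r_n^2$. On an irregular mesh, $R_h$ transfers high frequencies to low ones. The next lemma controls this effect.

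\begin{lem}\label{lem:para}
For $n\in\mathcal I$ let $u_n$ be in the range of $\Pi_{n+1}-\Pi_{n-2}$. Then
\[
\Big\|\sum_{n\in\mathcal I}\Pi_{n-3}(I-R_h)u_n\Big\|\le Ch^2\Big(\sum_{n\in\mathcal I}\|u_n\|_2^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
{\bf 1.} We first construct functions $c_{iji'j'}$, bounded uniformly in $h$, such that
\begin{equation}\label{eq:corr}
\Big|h^{-2}(u-R_hu,v-R_hv)_1-\sum\int c_{iji'j'}\,\partial_{ij}u\,\partial_{i'j'}v\Big|\le Ch^{1/4}\|u\|_{C^4}\|v\|_{C^4}.
\end{equation}
Let $q_{ij}=\frac12h^{-2}(I-I_h)(\xi_i\xi_j)$. This function is periodic, because $I_h$ reproduces affine functions, and $|q_{ij}|+h|\nabla q_{ij}|\le C$. Taylor's formula on each simplex gives
\begin{equation}\label{eq:taylor}
\Big\|u-I_hu-h^2\sum q_{ij}\partial_{ij}u\Big\|_1\le Ch^2\|u\|_{C^3}.
\end{equation}
Put $\chi_{ij}=q_{ij}-R_hq_{ij}$, and omit the indices for the moment. We have $\|\chi\|+h\|\chi\|_1+h\|R_hq\|_1\le C$. For $\phi\in C^2$ and $w\in\Vh$ the superapproximation estimate $\|(I-I_h)(\phi w)\|_1\le Ch\|\phi\|_{C^2}\|w\|_1$ holds, since $w$ is affine on each simplex. Hence $\|(I-R_h)(\phi R_hq)\|_1\le C\|\phi\|_{C^2}$. Galerkin orthogonality and an integration by parts also give
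\[
|(\phi\chi,w)_1|=\big|(\chi,(I-I_h)(\phi w))_1+(\chi,2\nabla\phi\cdot\nabla w+w\Delta\phi)\big|\le C\|\phi\|_{C^2}\|w\|_1 ,
\]
that is, $\|R_h(\phi\chi)\|_1\le C\|\phi\|_{C^2}$. Consequently
\begin{equation}\label{eq:comm}
\|(I-R_h)(\phi q)-\phi\chi\|_1=\|(I-R_h)(\phi R_hq)-R_h(\phi\chi)\|_1\le C\|\phi\|_{C^2}.
\end{equation}
Apply $I-R_h$ in \eqref{eq:taylor}, and use \eqref{eq:comm} with $\phi=\partial_{ij}u$. We obtain
\[
\Big\|u-R_hu-h^2\sum\chi_{ij}\partial_{ij}u\Big\|_1\le Ch^2\|u\|_{C^4}.
\]
This proves \eqref{eq:corr}, with $h$ in place of $h^{1/4}$, for the coefficients $\tilde c_{iji'j'}=h^2\nabla\chi_{ij}\cdot\nabla\chi_{i'j'}$.

To obtain bounded coefficients, note that \eqref{eq:comm} also implies
\[
h\|\phi\nabla\chi\|\le h\|\phi q\|_1+Ch\|\phi\|_{C^2}\le C\|\phi\|+Ch\|\phi\|_{C^2}.
\]
Divide $\mathscr O$ into cubes with side length comparable to $h^{1/4}$, and let $\phi$ be a cutoff function for one of them. The right side is then at most $Ch^{d/8}$. So the averages of $|\tilde c_{iji'j'}|$ over the cubes are bounded. Let $c_{iji'j'}$ be the piecewise constant function given by the averages of $\tilde c_{iji'j'}$. The replacement costs $Ch^{1/4}\|u\|_{C^3}\|v\|_{C^3}$, and \eqref{eq:corr} follows.

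{\bf 2.} Let $\|y\|=1$ and $v_n=G\Pi_{n-3}y$. Then
\[
(\Pi_{n-3}(I-R_h)u_n,y)=(u_n-R_hu_n,v_n-R_hv_n)_1 .
\]
Since $\Hs^6\hookrightarrow C^4$, the error in \eqref{eq:corr} is at most $Ch^{1/4}r_{n+1}^{-8}\|u_n\|_2\le Cr_{n+1}^2\|u_n\|_2$. The sum of these errors is at most $C(\sum\|u_n\|_2^2)^{1/2}$.

It remains to bound $\sum_n\int c\,w_n\Pi_{n-3}\tilde y$, where $c=c_{iji'j'}$, $w_n=\partial_{ij}u_n$ and $\tilde y=\partial_{i'j'}Gy$. Write $\dot S_l=S_l-S_{l-1}$. We use the classical Carleson measure estimate
\begin{equation}\label{eq:carleson}
\sum_{l\ge1}\int|\dot S_lc|^2\sup_{0\le m\le l}|S_m\tilde y|^2\le C\|c\|_\infty^2\|\tilde y\|^2 .
\end{equation}
It combines the Carleson property of $|\dot S_lc|^2$ for bounded $c$ with the maximal theorem; see \cite{CM} and \cite[Sections II.2 and IV.4]{St}.

Decompose $w_n=\sum_l\dot S_lw_n$. Only indices $2^{n-2}-1\le l\le2^{n+1}+2$ occur, so each $l$ occurs for boundedly many $n$. The product $\dot S_lw_n\cdot\Pi_{n-3}\tilde y$ has frequencies between $2^{l-2}$ and $2^{l+2}$. In its integral against $c$ we may therefore replace $c$ by $\sum_{|l'-l|\le2}\dot S_{l'}c$. The Cauchy--Schwarz inequality and \eqref{eq:carleson} now bound the whole sum by $C(\sum_n\|w_n\|^2)^{1/2}$.
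\end{proof}

\begin{thm}\label{thm:rho}
Under {\bf A.1}, for $2\le p<\infty$,
\[
\sup_t\mo{\|\rho_t\|}_p\le Ch^2,\qquad\mo{\sup_t\|\rho_t\|}_p\le Ch^2\Lambda_\sigma(h).
\]
\end{thm}

\begin{proof}
Since $h^{-2}E_h$ is admissible, the first two terms of \eqref{eq:rho} are bounded by $Ch^2\Xi^3$, uniformly in $t$. The first assertion thus follows from Lemma~\ref{lem:max}(i). For the second one we must bound $\sup_t\|(E_h\diamond\sigma(X))_t\|$.

{\bf 1.} Let $\sigma_n$ be the convolution of $\sigma$ with a standard even mollifier of radius $r_n$. Put $\tau_0=\sigma_0$, and for $n\ge1$ put $\tau_n=\sigma_n-\sigma_{n-1}$ and $\omega_n=\omega_\sigma(r_{n-1})$. Then
\[
\|\tau_n\|_\infty\le Cr_{n-1}\omega_n,\qquad\|\tau_n'\|_\infty\le2\omega_n,\qquad\|\tau_n''\|_\infty\le C\omega_n/r_n\qquad(n\ge1).
\]
Let $N$ be minimal with $r_N\le h^2$. Then $\|\sigma-\sigma_N\|_\infty\le Lh^2$. By Lemma~\ref{lem:holder} with $\K=E_h$ and $\N=C\|\cdot\|$, the remainder $\sigma-\sigma_N$ contributes at most $Ch^2$.

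Put $g_n=\tau_n(X)$, $b_0=1$ and $b_n=2^{n/2}\omega_n$. By Lemma~\ref{lem:max}(iii), every admissible kernel satisfies
\begin{equation}\label{eq:band}
\mo{\sup_t\|(\K\diamond g_n)_t\|}_p\le Cb_n .
\end{equation}
For $n\ge2$ we have $b_n^2\le C\int_{r_{n-1}}^{r_{n-2}}\omega_\sigma^2\dd r/r$. Since $\omega_\sigma$ is nondecreasing, also $\int_{h^2}^h\omega_\sigma^2\dd r/r\le\int_h^1\omega_\sigma^2\dd r/r$. Hence
\begin{equation}\label{eq:bn}
\sum_{n\le N}b_n^2\le C\Lambda_\sigma(h)^2 .
\end{equation}
Only a bounded number of indices $n\le N$ lie outside $\mathcal I$, and they are covered by \eqref{eq:band} and \eqref{eq:bn}. From now on let $n\in\mathcal I$.

{\bf 2.} Uniformly in time and in every $L^q(\Omega)$, the norms $\|g_n\|$, $\|g_n\|_1$ and $\|g_n\|_2$ are bounded by $Cr_{n-1}$, $C$ and $C/r_n$, respectively. The same is true of $\tilde g_n=(\Pi_{n+1}-\Pi_{n-2})g_n$, and
\[
\mo{\|g_n-\tilde g_n\|_{5/4}}_q\le C\big(r_{n-2}^{-5/4}r_{n-1}+r_{n+1}^{3/4}r_n^{-1}\big)\le Cr_{n-1}^{3/8}.
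\]
By Lemma~\ref{lem:holder}, replacing all $g_n$ by $\tilde g_n$ costs at most $Ch^2$. Put
\[
H_n=E_h\diamond\tilde g_n,\qquad u_n=e^{-\cdot A}\diamond\tilde g_n,\qquad w_n=H_n-(I-R_h)u_n .
\]
By \eqref{eq:band}, $\mo{\sup_t(\|H_n\|+h^2\|u_n\|_2)}_p\le Ch^2b_n$. We decompose
\begin{equation}\label{eq:five}
H_n=\Pi_{n-3}H_n+(I-\Pi_{n+1})w_n+(\Pi_{n+1}-\Pi_{n-3})w_n+(I-R_h)u_n-\Pi_{n-3}(I-R_h)u_n .
\end{equation}
At each time, the sums over $n$ of the last three terms have norm at most
\[
C\Big(\sum_n\big(\|H_n\|^2+h^4\|u_n\|_2^2\big)\Big)^{1/2}.
\]
For the third and fourth terms this follows from the bounded overlap of the frequency supports. For the fifth it is Lemma~\ref{lem:para}. By Minkowski's inequality and \eqref{eq:bn}, these three terms contribute at most $Ch^2\Lambda_\sigma(h)$.

{\bf 3.} We show that the first two terms of \eqref{eq:five} are small. Since
\[
(I+zG_h)^{-1}=(I-P_h)+A_h(z+A_h)^{-1}P_h,
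\]
we have $\|(I+zG_h)^{-1}y\|\le C(h+|z|^{-1/2})\|y\|_1$. By duality, $\Pi_{n-3}(I+zG_h)^{-1}$ has norm at most $C(h+|z|^{-1/2})/r_{n-3}$ on $\Lt^2$. With \eqref{eq:Ehat} and \eqref{eq:res} we get
\[
\|\Pi_{n-3}\widehat E_h(z)v\|\le Ch^2|z|^{-5/8}\,r_{n-3}^{-1}\big(h\|v\|_{5/4}+\|v\|_{1/4}\big).
\]
By interpolation, $\mo{\|\tilde g_n\|_{1/4}}_q\le Cr_{n-1}^{3/4}$. So \eqref{eq:inv} and Lemma~\ref{lem:holder} give
\[
\mo{\sup_t\|\Pi_{n-3}H_n\|}_p\le Ch^2r_{n-1}^{-1/4}\big(h/r_n+r_{n-1}^{3/4}\big)\le Ch^2r_{n-1}^{1/2}.
\]

The kernel $E_h(r)-(I-R_h)e^{-rA}$ of $w_n$ has the Laplace transform
\[
-z(z+A_h)^{-1}P_h(G-G_h)(I+zG)^{-1}.
\]
The operator $z(z+A_h)^{-1}P_h$ maps $\Lt^2$ to $\Lt^2$ with norm at most $C$, and to $\Hs^1$ with norm at most $C|z|^{1/2}$. Hence it maps $\Lt^2$ to $\Hs^{3/4}$ with norm at most $C|z|^{3/8}$. After applying $I-\Pi_{n+1}$, the transform is thus bounded by $Ch^2|z|^{-5/8}r_{n+1}^{3/4}\|v\|_2$. As before, we conclude that
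\[
\mo{\sup_t\|(I-\Pi_{n+1})w_n\|}_p\le Ch^2r_n^{1/2}.
\]
Both bounds are summable in $n$, which completes the proof.
\end{proof}

The inverse inequality gives $\|\rho\|_1\le Ch\|X\|_2+Ch^{-1}\|\rho\|$, $\|U\|_1\le C\|X\|_1+Ch^{-1}\|\rho\|$ and $\|A_hU\|\le C\|X\|_2+Ch^{-2}\|\rho\|$. The last bound allows us to repeat the proof of the increment estimate in Lemma~\ref{lem:max}(ii) for \eqref{eq:U}. Therefore
\begin{equation}\label{eq:Ubounds}
\mo{\|\rho_t\|_1}_p\le Ch,\qquad\mo{\sup_t\|U_t\|_1}_p\le C,\qquad\mo{\|U_t-U_s\|_1}_p\le C|t-s|^{1/2}.
\end{equation}

\section{Space-time discretization and strong error estimate}\label{sec:full}

We first bound the moments of the discrete energy. The test function is the one used in \cite{MP}. A stopping argument is added, because $\sigma$ may be unbounded.

\begin{lem}\label{lem:energy}
Under {\bf A.1}, for all $p<\infty$,
\[
\mo{\max_j\|Y^j\|_1}_p+\mo{\sum_j\|Y^j-Y^{j-1}\|^2}_p\le C .
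\]
\end{lem}

\begin{proof}
Let $p\ge2$, and put $\mathcal E_j=1+\frac12\|\nabla Y^j\|^2+\frac14\|(Y^j)^2-1\|^2$. Then $\|Y^j\|_1^2+\|Y^j\|_{\Lt^4}^4\le C\mathcal E_j$ and $\mathcal E_0\le C$. Write
\[
y=Y^j,\qquad z=Y^{j-1},\qquad\zeta_j=P_h\sigma(z)\Delta_jW,\qquad\mu_j=-\Delta_hy+P_hf(y,z).
\]
The scheme reads $y-z=\zeta_j-k\mu_j$. Testing with $\mu_j$ gives
\begin{equation}\label{eq:energy}
\mathcal E_j-\mathcal E_{j-1}+\tfrac12\|\nabla(y-z)\|^2+\tfrac14\|y^2-z^2\|^2+k\|\mu_j\|^2=(\zeta_j,\mu_j).
\end{equation}
The right side equals
\[
\alpha_{j-1}\Delta_jW+(\nabla\zeta_j,\nabla(y-z))+\tfrac12\big(\zeta_j(y+z),y^2-z^2\big)+\tfrac12\big(\zeta_j(z^2-1),\zeta_j-k\mu_j\big),
\]
where $\alpha_{j-1}=(\nabla P_h\sigma(z),\nabla z)+(P_h\sigma(z),z^3-z)$. Let $\kappa_j=|\Delta_jW|^2+|\Delta_jW|^4$. The stability of $P_h$ and the embedding $\Hs^1\hookrightarrow\Lt^6$ yield $|\alpha_{j-1}|\le C\mathcal E_{j-1}$ and
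\[
\|\zeta_j\|_1^2+\|\zeta_j\|_{\Lt^4}^4+\|\zeta_jz\|^2\le C\kappa_j\mathcal E_{j-1},\qquad\|\zeta_j(z^2-1)\|^2\le C\kappa_j\mathcal E_{j-1}^3 .
\]
With $(y+z)^2\le4z^2+2|y^2-z^2|$ and Young's inequality we arrive at
\begin{equation}\label{eq:energy2}
\mathcal E_j-\mathcal E_{j-1}+\tfrac k2\|\mu_j\|^2\le\alpha_{j-1}\Delta_jW+C\kappa_j\mathcal E_{j-1}\big(1+k\mathcal E_{j-1}^2\big).
\end{equation}

Let $\nu$ be the first index with $\mathcal E_\nu>k^{-1/2}$, or $\nu=\infty$ if there is none. Put $m_n=\mo{\max_{j\le n\wedge\nu}\mathcal E_j}_p$. For $1\le j\le\nu$ the last factor in \eqref{eq:energy2} is at most $2$. Since $\Delta_jW$ is independent of $\mathcal F_{t_{j-1}}$, the BDG inequality gives $m_n^2\le C+Ck\sum_{j<n}m_j^2$. Hence $m_J\le C$. As $p$ is arbitrary, $\Pb[\nu\le J]\le C_qk^q$ for every $q$.

On the event $\{\nu\le J\}$ a crude bound suffices. From \eqref{eq:energy} and $\|\zeta_j\|^2\le C|\Delta_jW|^2\mathcal E_{j-1}^{1/2}$ we get
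\[
\mathcal E_j\le\mathcal E_{j-1}+Ck^{-1}|\Delta_jW|^2\mathcal E_{j-1}^{1/2},\qquad\text{and so}\qquad\mathcal E_j^{1/2}\le\mathcal E_{j-1}^{1/2}+Ck^{-1}|\Delta_jW|^2 .
\]
Thus $\mo{\max_j\mathcal E_j}_{2p}\le Ck^{-2}$. H\"older's inequality now shows that $\mo{\max_j\mathcal E_j}_p\le C$ for every $p$. Summing \eqref{eq:energy2} then gives $\mo{k\sum_j\|\mu_j\|^2}_p\le C$. The bound for the increments follows from $y-z=\zeta_j-k\mu_j$.
\end{proof}

\begin{thm}\label{thm:theta}
Under {\bf A.1}, the difference $\theta^j=U_{t_j}-Y^j$ satisfies, for $2\le p<\infty$,
\[
\mo{\max_j\|\theta^j\|^2+k\sum_j\|\theta^j\|_1^2}_{p/2}\le C(k+h^4).
\]
\end{thm}

\begin{proof}
Put
\[
F^j=Y^j-f(Y^j,Y^{j-1})=F(Y^j)+\tfrac12\big((Y^j)^2-1\big)(Y^j-Y^{j-1}).
\]
Subtracting \eqref{eq:scheme} from \eqref{eq:U}, we find $\theta^0=0$ and
\begin{equation}\label{eq:theta}
\theta^j-\theta^{j-1}+kA_h\theta^j=\int_{t_{j-1}}^{t_j}\big[A_h(U_{t_j}-U_s)+P_h(F(X_s)-F^j)\big]\dd s+M_j,
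\end{equation}
where $M_j=\int_{t_{j-1}}^{t_j}P_h\big(\sigma(X_s)-\sigma(Y^{j-1})\big)\dd W_s$. The random variable
\[
\Gamma=1+\sup_t(\|X_t\|_1+\|U_t\|_1)+\max_j\|Y^j\|_1
\]
has bounded moments of all orders. H\"older's inequality with exponents $2,3,6$ shows that
\begin{equation}\label{eq:Fdiff}
\|F(X_s)-F(U_{t_j})\|_{-1}+\|F(Y^j)-F^j\|_{-1}\le C\Gamma^2\big(\|X_s-U_{t_j}\|+\|Y^j-Y^{j-1}\|\big).
\end{equation}
We test \eqref{eq:theta} with $2\theta^j$, and use \eqref{eq:Fdiff} and the monotonicity $(F(U_{t_j})-F(Y^j),\theta^j)\le2\|\theta^j\|^2$. This gives
\[
\|\theta^j\|^2-\|\theta^{j-1}\|^2+k\|\theta^j\|_1^2\le4k\|\theta^j\|^2+\mathcal R_j+\|M_j\|^2+2(M_j,\theta^{j-1}),
\]
where
\[
\mathcal R_j=C\int_{t_{j-1}}^{t_j}\Big[\|U_{t_j}-U_s\|_1^2+\Gamma^4\big(\|\rho_s\|^2+\|U_{t_j}-U_s\|^2+\|Y^j-Y^{j-1}\|^2\big)\Big]\dd s .
\]
By Theorem~\ref{thm:rho}, \eqref{eq:Ubounds} and Lemma~\ref{lem:energy}, $\mo{\sum_j\mathcal R_j}_{p/2}\le C(k+h^4)$. Only the fixed-time bound for $\rho$ is used here.

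Let $\Theta_n=\max_{j\le n}\|\theta^j\|$ and $Q_n=\sum_{j\le n}\int_{t_{j-1}}^{t_j}\|\sigma(X_s)-\sigma(Y^{j-1})\|^2\dd s$. Since $X_s-Y^{j-1}=\rho_s+(U_s-U_{t_{j-1}})+\theta^{j-1}$,
\[
\mo{Q_n}_{p/2}\le C(k+h^4)+Ck\sum_{j<n}\mo{\Theta_j}_p^2 .
\]
Burkholder's square function inequality and the BDG inequality give
\[
\mo{\sum_{j\le n}\|M_j\|^2}_{p/2}\le C\mo{Q_n}_{p/2},\qquad
\mo{\max_{m\le n}\Big|\sum_{j\le m}(M_j,\theta^{j-1})\Big|}_{p/2}\le C\mo{\Theta_n}_p\mo{Q_n}_{p/2}^{1/2}.
\]
We sum over $j$, and use $4k\le\frac12$ and Young's inequality. The result is
\[
\mo{\Theta_n^2+k\sum_{j\le n}\|\theta^j\|_1^2}_{p/2}\le C(k+h^4)+Ck\sum_{j<n}\mo{\Theta_j}_p^2 .
\]
The discrete Gronwall lemma finishes the proof.
\end{proof}

\subsection{Proof of Main Theorem, part (i)}
We have $X_{t_j}-Y^j=\rho_{t_j}+\theta^j$. The three estimates follow from Theorem~\ref{thm:rho}, Theorem~\ref{thm:theta} and the first bound in \eqref{eq:Ubounds}. \qed

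\begin{rem}\label{rem:BV}
If $\sigma'$ has bounded variation on $\R$, then \eqref{eq:main} holds with $\Lambda_\sigma$ replaced by $1$, with a constant which also depends on the variation. This covers coefficients with kinks, such as $\max\{0,1-u^2\}$. Indeed, $\sigma(u)$ is the sum of an affine function and $\frac12\int(|u-a|-|a|)\dd\sigma'(a)$. Moreover, $\big\||v|\big\|_{5/4}\le C\|v\|_{5/4}$ by \cite{BM} and a partition of unity. Distinguishing the cases $|a|\le\|X_t\|_\infty$ and $|a|>\|X_t\|_\infty$, we obtain $\|\sigma(X_t)\|_{5/4}\le C\Xi$. Lemma~\ref{lem:holder} then bounds $\sup_t\|(E_h\diamond\sigma(X))_t\|$ by $Ch^2$ in every $L^p(\Omega)$.
\end{rem}

\section{Lower bounds}\label{sec:lower}

We first relate the best approximation error to the $\Hs^2$-norm. On each simplex $K$, the scaled interpolation inequality gives $h^2\|\Delta v\|_{\Lt^2(K)}\le C(\|v-w\|_{\Lt^2(K)}+h^3|v|_{\Hs^3(K)})$ for every affine $w$. We sum over $K$ and apply the result to $S_lv$ with $2^l\asymp1/h$. This yields
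\begin{equation}\label{eq:sat}
\dist(v,\Vh)\ge ch^2\|\Delta v\|-Ch^{11/4}\|v\|_{11/4}.
\end{equation}
The seminorms $h^{-2}\dist(\cdot,\Vh)$ are uniformly bounded on $\Hs^2$. By density, therefore,
\begin{equation}\label{eq:sat2}
\liminf_{h\to0}h^{-2}\dist(v,\Vh)\ge c\|\Delta v\|\qquad(v\in\Hs^2).
\end{equation}

Fix a smooth periodic initial value $x=x(\xi_1)$ with $x(\xi_1)=\xi_1$ on $[0,R/2]$, and let $\sigma\in\Sigma_0$. By uniqueness, $X_t$ depends only on $\xi_1$, and we regard it as a function of one variable. By \eqref{eq:Xi}, Lemma~\ref{lem:max}(ii) and Kolmogorov's criterion, there is a number $M$, independent of $\sigma$, such that
\[
\Omega_*=\big\{\Xi+\|X\|_{L^4(0,T;\Hs^2)}+\|X\|_{C^{2/5}([0,T];\Lt^2)}\le M\big\}
\]
has probability at least $\frac34$. On $\Omega_*$ the functions $X_t$ are uniformly bounded in $C^{1,1/4}$. There is also $t_*\in(0,T]$, independent of $\sigma$, such that $\|X_t-x\|_{C^1}\le\min\{\frac12,\frac R8\}$ on $\Omega_*$ for $t\le t_*$. For such $t$, the function $X_t$ has slope in $[\frac12,\frac32]$ on $[0,R/2]$, and its values there cover $I_*=[R/8,3R/8]$.

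Let $\mathcal P_\eps$ be the orthogonal projection onto the frequencies with modulus in $(\eps^{-1/2},\eps^{-2}]$.

\begin{lem}\label{lem:one}
For every interval $I\subset I_*$ there is $\eps_I>0$ with the following property. Let $\eps\le\eps_I$, $\ell=|\log\eps|$ and $1/\ell\le a\le1$. Suppose that $\sigma\in\Sigma_0$ satisfies, on $I$,
\[
|\sigma|\le\ell^{-2},\qquad\sigma(u)=a\eps\sin(u/\eps)+\sigma^\flat(u)+\sigma^\sharp(u),
\]
where $|(\sigma^\flat)'|\le1$, $|(\sigma^\flat)''|\le\eps^{-1/2}$ and $|\sigma^\sharp|\le\eps^{3/2}$. Then on $\Omega_*$, outside an event of probability at most $\eps$, every interval of length $\eps$ in $[0,t_*]$ contains a time $t$ with
\[
\|\mathcal P_\eps X_t\|_2\ge c\,a\sqrt{|I|\,\ell}.
\]
The constant $c$ does not depend on $I$.
\end{lem}

\begin{proof}
{\bf 1.} Consider the steps $[s,s']\subset[0,t_*]$ of the time grid with spacing $\eps^2$. Call a step \emph{fast} if $|W_{s'}-W_s|\ge\eps\sqrt\ell$. For small $\eps$ this has probability at least $\eps^{2/3}$. Hence every interval of length $\eps$ contains a fast step, outside an event of probability at most $T\eps^{-2}(1-\eps^{2/3})^{1/(2\eps)}\le\eps/2$.

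{\bf 2.} For a given step let $\chi$ be the indicator function of $\{\xi:X_s(\xi)\in I\}$, which is $\mathcal F_s$-measurable. On $\Omega_*$ we have, for $r\in[s,s']$,
\[
\|\chi\sigma(X_r)\|\le C\ell^{-2}+\|X_r-X_s\|\le C\ell^{-2},\qquad\Big\|\int_s^r\mathscr A(X_{r'})\dd r'\Big\|\le C\eps^{3/2}.
\]
Apply \eqref{eq:exp} to $\int_s^r\chi\sigma(X_{r'})\dd W_{r'}$. Outside an event of probability $\eps^4$, we obtain on $\Omega_*$ that $\sup_r\|\chi(X_r-X_s)\|\le C\eps\ell^{-3/2}$. A second application of \eqref{eq:exp} shows that, outside a further event of probability $\eps^4$,
\begin{equation}\label{eq:rem}
\Big\|\chi\int_s^{s'}\big(\sigma(X_r)-\sigma(X_s)\big)\dd W_r\Big\|\le C\eps^2\ell^{-1}.
\end{equation}
There are at most $T\eps^{-2}$ steps. So \eqref{eq:rem} holds on $\Omega_*$ for all steps, outside an event of probability $\eps/2$. The rest of the proof is pathwise.

{\bf 3.} Fix a fast step. Consider the points of $[0,R/2]$ at which $X_s\in I$ and $\sin(X_s/\eps)=1$. Discard the first and the last one, and call the others $z_i$. They are more than $4\eps$ apart, and their number is comparable to $|I|/\eps$. Fix a smooth even function $b\ge0$ with support in $[-\frac12,\frac12]$ and integral one, and put
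\[
\phi(\xi)=\sum_ib^{(4)}\big((\xi_1-z_i)/\eps\big).
\]
Then $\phi=\chi\phi$, and $\|\phi\|_{-m}+\eps^2\|\Delta\phi\|_{-m}\le C\eps^m\sqrt{|I|}$ for $m=0,\dots,4$.

Let $p_i=X_s'(z_i)\in[\frac12,\frac32]$. For $|y|\le\frac12$, the $C^{1,1/4}$-bound for $X_s$ and the hypotheses on $\sigma$ give
\[
\sigma\big(X_s(z_i+\eps y)\big)=a\eps\cos(p_iy)+(\text{an affine function of }y)+\mathcal O(\eps^{5/4}).
\]
Moreover, $\int b^{(4)}(y)\cos(p_iy)\dd y=p_i^4\int b(y)\cos(p_iy)\dd y\ge2^{-5}$. For small $\eps$ it follows that
\[
(\sigma(X_s),\phi)\ge c\,a\eps|I| .
\]

Next, split a function $v$ into $\mathcal P_\eps v$, its lower frequencies and its higher frequencies. The lower part has $\Hs^4$-norm at most $C\eps^{-9/8}\|v\|_{7/4}$, and the higher part has $\Lt^2$-norm at most $\eps^{7/2}\|v\|_{7/4}$. Hence
\[
|(v,\phi)|+\eps^2|(v,\Delta\phi)|\le C\eps^2\sqrt{|I|}\,\big(\|\mathcal P_\eps v\|_2+\eps^{7/8}\|v\|_{7/4}\big).
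\]
Also $|(X_r^3-X_r,\phi)|\le C\|\phi\|_{-1}\le C\eps\sqrt{|I|}$. We now pair the identity
\[
\sigma(X_s)(W_{s'}-W_s)=X_{s'}-X_s-\int_s^{s'}\mathscr A(X_r)\dd r-\int_s^{s'}\big(\sigma(X_r)-\sigma(X_s)\big)\dd W_r
\]
with $\phi$ and use \eqref{eq:rem}. This gives
\[
c\,a\eps^2|I|\sqrt\ell\le C\eps^2\sqrt{|I|}\,\Big(\max_{r\in[s,s']}\|\mathcal P_\eps X_r\|_2+\eps^{7/8}+\ell^{-1}\Big).
\]
Since $a\sqrt\ell\ge\ell^{-1/2}$, the last two terms can be absorbed if $\eps_I$ is small.
\end{proof}

We now superpose several scales. Let $\eps_{n+1}=\eps_n^{10}$ and $0<\gamma\le1$, and put
\begin{equation}\label{eq:psi}
\psi(u)=\sum_{n=1}^Na_n\eps_n\sin(u/\eps_n),\qquad a_n=\gamma|\log\eps_n|^{-\beta},
\end{equation}
where either $\beta=\frac12$, or $0\le\beta<\frac12$ and $N=1$. For small $\eps_1$, with $C$ independent of $N$, $\gamma$ and $\eps_1$,
\begin{equation}\label{eq:psimod}
\|\psi\|_{C^1}\le C\gamma|\log\eps_1|^{-\beta},\qquad\omega_\psi(r)\le\sum_na_n\min\{2,r/\eps_n\}\le C\gamma\big(\log(e/r)\big)^{-\beta}.
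\end{equation}
To see the last inequality, note that the terms with $\eps_n\le r$ decrease geometrically, that the terms with $\eps_n>r$ increase geometrically, and that $r|\log r|^\beta$ is increasing on $(0,1/e)$.

\begin{lem}\label{lem:many}
Let $I\subset I_*$ be an interval, and let $\sigma\in\Sigma_0$ coincide with $\psi$ on $I$. Assume that $\eps_1$ is sufficiently small, depending only on $I$ and $\gamma$, and that $\eps_1\le|\log\eps_N|^{-2}$. Then on $\Omega_*$, outside an event of probability at most $2\eps_1$, there is an interval of length $\eps_N^{10}$ in $[0,T]$ on which
\[
\|X_t\|_2^2\ge c\,|I|\sum_{n=1}^Na_n^2|\log\eps_n| .
\]
\end{lem}

\begin{proof}
For each $n\le N$, Lemma~\ref{lem:one} applies with $\eps=\eps_n$ and $a=a_n$. Here $\sigma^\flat$ is the sum of the terms of \eqref{eq:psi} with smaller index, and $\sigma^\sharp$ is the sum of those with larger index. The exceptional events have total probability at most $2\eps_1$. Outside them we can choose successively $s_1\in[0,\eps_1]$ and $s_{n+1}\in[s_n,s_n+\eps_{n+1}]$ such that
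\[
\|\mathcal P_{\eps_n}X_{s_n}\|_2\ge c\,a_n\sqrt{|I||\log\eps_n|}\qquad(n\le N).
\]
If $t\in[s_N,s_N+\eps_N^{10}]$, then $|t-s_n|\le2\eps_n^{10}$. Hence $\|\mathcal P_{\eps_n}(X_t-X_{s_n})\|_2\le C\eps_n^{10/9-1/2}$, and all $N$ lower bounds hold at time $t$ with $c/2$ in place of $c$. The projections $\mathcal P_{\eps_n}$ have mutually orthogonal ranges, so the squares add up.
\end{proof}

\subsection{Proof of Main Theorem, part (ii)}
The upper bound follows from \eqref{eq:main}, because $\Lambda_\sigma\le C_\beta\Lambda_\beta$ on $\Sigma_\beta$. For the lower bound it suffices to take $p=2$.

{\bf 1.} We first obtain the term $\sqrt k+h^2$. Let $\sigma(u)=\gamma\sin u$, with $\gamma>0$ so small that $\sigma\in\Sigma_\beta$. Put $\mathfrak e=\max_j\mo{\|X_{t_j}-Y^j\|}_2$. By \eqref{eq:sat2}, $\mathfrak e\ge\dist(x,\Vh)\ge ch^2$ for small $h$. Hence $\mo{\|\theta^j\|}_2\le C\mathfrak e$ by Theorem~\ref{thm:rho}.

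Choose a smooth $\phi$ with $(\sigma'(x)\sigma(x),\phi)=2$. Put $\phi_h=R_h\phi$, so that $(\sigma'(x)\sigma(x),\phi_h)\ge1$ for small $h$. Testing \eqref{eq:theta} with $\phi_h$ gives
\[
\sum_{j\le n}(M_j,\phi_h)=(\theta^n,\phi_h)+\sum_{j\le n}\int_{t_{j-1}}^{t_j}\big[(U_s-Y^j,A\phi)-(F(X_s)-F^j,\phi_h)\big]\dd s .
\]
By Theorems~\ref{thm:rho} and \ref{thm:theta}, \eqref{eq:Ubounds}, and the H\"older estimate used in \eqref{eq:Fdiff}, the integrand is at most $C(\sqrt k+h^2)$ in $L^2(\Omega)$. It\^o's isometry and the Lipschitz property of $\sigma$ now yield
\begin{equation}\label{eq:iso}
\Big(\sum_{j\le n}\int_{t_{j-1}}^{t_j}\E\big[(\sigma(X_s)-\sigma(X_{t_{j-1}}),\phi_h)^2\big]\dd s\Big)^{1/2}\le C\mathfrak e+Ct_n\sqrt k .
\end{equation}
Let $t\le s\le\delta\le\min\{1,T\}$. By Lemma~\ref{lem:max}(ii), the norm of $X_s-X_t-\sigma(x)(W_s-W_t)$ in $L^2(\Omega;\Lt^2)$ is at most $C\sqrt{\delta(s-t)}$. By \eqref{eq:Xi},
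\[
|\sigma(X_s)-\sigma(X_t)-\sigma'(x)(X_s-X_t)|\le C\,\Xi\,\delta^{1/9}|X_s-X_t| .
\]
For small $\delta$ it follows that $\E[(\sigma(X_s)-\sigma(X_t),\phi_h)^2]\ge(s-t)/4$. The left side of \eqref{eq:iso} is then at least $\sqrt{t_nk/8}$ whenever $t_n\le\delta$. Fix $\delta$ small enough, and for $k\le\delta/2$ take $t_n\in[\delta/2,\delta]$. The last term of \eqref{eq:iso} is absorbed, and $\mathfrak e\ge c\sqrt k$.

This proves (ii) if $\beta>\frac12$. It also proves (ii) if $k\ge h$, since then $h^2\Lambda_\beta(h)\le\sqrt k$ for small $h$.

{\bf 2.} Let $\beta\le\frac12$ and $k\le h$. Take $I=I_*$ and $\sigma=\psi$ with $\eps_N=h^{1/10}$. By \eqref{eq:psimod} we can fix $\gamma$ so small that $\sigma\in\Sigma_\beta$. If $\beta<\frac12$, we take $N=1$. If $\beta=\frac12$, we take $N$ maximal subject to $\eps_1\le|\log h|^{-2}$; then $N\ge c\log|\log h|$. In both cases
\[
\sum_na_n^2|\log\eps_n|\ge c\Lambda_\beta(h)^2 .
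\]
The interval given by Lemma~\ref{lem:many} has length $h$, so it contains a grid point. With probability at least $\frac12$ we thus have $\max_j\|\Delta X_{t_j}\|\ge c\Lambda_\beta(h)-M$.

On the other hand, $\|\sigma''\|_\infty\le h^{-1/10}$. Use \eqref{eq:mild}, the bound $\|F(X)\|_1\le C\Xi^3$, Lemma~\ref{lem:max}(iii), and Lemma~\ref{lem:holder} with $\K(r)=A^{11/8}e^{-rA}$ and $\N=C\|\cdot\|_2$. This shows that $\E[\sup_t\|X_t\|_{11/4}]\le Ch^{-1/10}$. By \eqref{eq:sat},
\[
\E\Big[\max_j\|X_{t_j}-Y^j\|\Big]\ge\E\Big[\max_j\dist(X_{t_j},\Vh)\Big]\ge ch^2\Lambda_\beta(h)-Ch^2 .
\]
Since $\Lambda_\beta(h)\to\infty$ as $h\to0$, this and Step 1 prove (ii). \qed

\subsection{Proof of Main Theorem, part (iii)}
Choose intervals $I_m\subset I_*$, $m\ge1$, and smooth functions $0\le\eta_m\le1$ with disjoint supports in $I_*$ such that $\eta_m=1$ on $I_m$. Let $\psi_m$ be given by \eqref{eq:psi} with $\beta=\frac12$, $\gamma=\gamma_02^{-m}$, and $N$ so large that $|I_m|\gamma^2N\ge m$. Then choose $\eps_1\le2^{-m}$ so small that the conditions on $\eps_1$ in Lemma~\ref{lem:many} hold for $I_m$ and that $\|\eta_m\|_{C^2}|\log\eps_1|^{-1/2}\le1$. We have
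\[
\omega_{\eta_m\psi_m}(r)\le\omega_{\psi_m}(r)+Cr\|\eta_m\|_{C^2}\|\psi_m\|_{C^1}.
\]
So \eqref{eq:psimod} shows that $\sigma=\sum_m\eta_m\psi_m$ belongs to $\Sigma_{1/2}$ if $\gamma_0$ is small.

By Lemma~\ref{lem:many} and the Borel--Cantelli lemma, the following holds almost surely on $\Omega_*$. For every large $m$ there is a time interval on which $\|X_t\|_2^2\ge cm$. Since $X\in L^4(0,T;\Hs^2)$, this interval contains a time $t$ with $X_t\in\Hs^2$. Applying \eqref{eq:sat2} at this time, we get
\[
\liminf_{h\to0}h^{-2}\sup_t\dist(X_t,\Vh)\ge c\sqrt m-C .
\]
As $m$ is arbitrary, the left side is infinite. Finally, if $k\le h^5$, then on $\Omega_*$
\[
\max_j\dist(X_{t_j},\Vh)\ge\sup_t\dist(X_t,\Vh)-Mk^{2/5}\ge\sup_t\dist(X_t,\Vh)-Mh^2,
\]
while $\sqrt k+h^2\le2h^2$. This proves (iii). \qed

\end{document}
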